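\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sp}{sp}

\title{Restricting principal series to a split real form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mason-Brown has defined a homomorphism $\cR$ from virtual representations of a complex reductive group $G$ to virtual representations of a real form $G_{\RR}$. For $G_{\RR}$ split, he has shown that $\cR$ takes principal series to principal series. We give a short and direct proof of this theorem. At a generic parameter it comes from an explicit isomorphism, which we check on Verma modules. The general case follows by specialization. The same argument shows that $\cR$ vanishes when $G_{\RR}$ is not split.
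\end{abstract}

\maketitle

\section{Introduction}

Fix a connected reductive algebraic group $G$ over $\CC$, together with a real form $G_{\RR}$. Denote by $M_{fl}(G)$ and $M_{fl}(G_{\RR})$ the categories of finite-length Harish-Chandra modules for the real Lie groups $G$ and $G_{\RR}$. In \cite{MB1}, Mason-Brown uses Lie algebra homology to define functors $L_i\cR: M_{fl}(G) \to M_{fl}(G_{\RR})$, and from them a homomorphism of Grothendieck groups
$$\cR: KM_{fl}(G) \to KM_{fl}(G_{\RR}), \qquad \cR[X] = \sum_i (-1)^i [L_i\cR(X)].$$
His main theorem evaluates $\cR$ on all principal series when $G_{\RR}$ is split:
\begin{equation}\label{eq:main}
\cR[I_{\CC}(\lambda,\nu)] = [I_{\RR}(\overline{\lambda},\tfrac{1}{2}(\lambda+\nu))].
\end{equation}

The proof in \cite{MB1}, the only one we know of, passes through associated graded modules. A spectral sequence compares $\cR$ with a restriction map on the equivariant $K$-theory of the nilpotent cone. The case $\lambda=\nu=0$ then follows from the computation of that map in \cite{MB2}, a theorem of Kostant \cite{Kostant}, and injectivity theorems of Adams and Vogan \cite{AV}. Two uniqueness theorems for coherent families give the remaining cases.

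We will prove (\ref{eq:main}) without any of these results. A generic principal series of $G$ is the space of sections of a bundle of Verma modules on the flag variety. Over the open $K$-orbit, these Verma modules are free of rank one over $U(\fk)$. Over the other orbits they have no $\fk$-homology, because some element of $\fk$ acts invertibly on the Koszul complex. What survives is a line bundle on the open orbit, whose sections form a principal series of $G_{\RR}$. Euler characteristics are compatible with specialization, so (\ref{eq:main}) follows for every parameter.

The ingredients have precedents. The description of complex principal series by Verma modules is classical, see \cite{Duflo}, \cite{BG}. Working fiber by fiber on the flag variety is the method of localization, see \cite{HMSW}; for applications of localization to branching laws, see \cite{Li}. The closest relative of our complex (\ref{eq:complex}) is in Davis and Vilonen \cite[Section 4]{DV}. They resolve the spherical $\mathcal{D}$-module of a split group at infinitesimal character $0$ by the Koszul complex $\mathcal{D}_0 \otimes \wedge(\fk)$. The specialization step is the lattice argument of Brauer and Nesbitt (see \cite[Section 15.2]{Serre}), applied to a deformation of the kind used in \cite{BB}.

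In Section \ref{sec:functors}, we will recall the functors, show that $\cR$ is well-defined, and set up specialization. In Section \ref{sec:principal}, we will describe the principal series. Formula (\ref{eq:main}) is proved in Section \ref{sec:split}. In Section \ref{sec:nonsplit}, we will observe that the same proof gives $\cR=0$ for all other real forms.

\section{Restriction of representations}\label{sec:functors}

Let $\theta$ be a Cartan involution for $G_{\RR}$, and put $K=G^{\theta}$ and $d=\dim \fk$. The subscripts $L$, $R$, $\Delta$ indicate the left, right, and diagonal embeddings into $G \times G$ or $\fg\times\fg$. Representations of $G_{\RR}$ will be $(\fg,K)$-modules, and representations of $G$ will be $(\fg\times\fg,G_{\Delta})$-modules. Write $Z(\fg)$ for the center of $U(\fg)$. For both kinds of module we will use \emph{Harish-Chandra's criterion} \cite[Corollary 7.207]{KV}: if a module is killed by an ideal of finite codimension in the center of the enveloping algebra, and is either finitely generated or admissible, then it has finite length.

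For a $(\fg\times\fg,G_{\Delta})$-module $X$, put
$$L_i\cR(X) = H_i(\fk_R,X) = H_i(\wedge(\fk_R) \otimes X),$$
the homology of the Koszul complex. Recall \emph{Cartan's formula}: an element $x$ of a Lie algebra acts null-homotopically on the Koszul complex of any module, a homotopy being exterior multiplication by $x$. Thus the actions of $\fg_L$ and $K_{\Delta}$ make $L_i\cR(X)$ a $(\fg,K)$-module.

We will also need coefficients in a commutative Noetherian $\CC$-algebra $S$. A module \emph{over $S$} is one with a commuting action of $S$. Finite generation then refers to the Noetherian ring $S \otimes U(\fg)$ or $S \otimes U(\fg\times\fg)$.

\begin{lemma}\label{lem:finite}
Let $X$ be a finitely generated $(\fg\times\fg,G_{\Delta})$-module over $S$. Then, for every $i$:
\begin{itemize}
\item[(i)] $L_i\cR(X)$ is finitely generated.
\item[(ii)] An element of $S \otimes U(\fg_L)$ which kills $X$ also kills $L_i\cR(X)$.
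\item[(iii)] If $S=\CC$ and $X$ has finite length, then so does $L_i\cR(X)$.
\end{itemize}
\end{lemma}

\begin{proof}
By Noetherianity, $X$ has a resolution by projective modules of the form
$$P = S \otimes U(\fg\times\fg) \otimes_{U(\fg_{\Delta})} E,$$
with $E$ a finite-dimensional representation of $G_{\Delta}$. Both $\fg_R$ and $\fg_L$ are complements to $\fg_{\Delta}$. So by the Poincar\'e--Birkhoff--Witt theorem, $P$ is free over $U(\fk_R)$ and finitely generated over $S \otimes U(\fg_L)$. Hence $H_{\bullet}(\fk_R,X)$ is computed by the complex of finitely generated modules $P/\fk_RP$, which gives (i). An element as in (ii) kills the whole Koszul complex. Finally, (iii) follows from (i), (ii), and Harish-Chandra's criterion.
\end{proof}

The proof also shows that the $L_i\cR$ are the derived functors of $X \mapsto X/\fk_RX$, which is how they are defined in \cite{MB1}. By (iii) and the long exact sequence in homology, the homomorphism $\cR$ is well-defined.

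Now let $A$ be the localization of $\CC[t]$ at $t=0$, and fix an algebra homomorphism $\chi: Z(\fg) \to A$. Let $\mathcal{C}_{\chi}$ be the abelian category of finitely generated $(\fg,K)$-modules over $A$ on which $Z(\fg)$ acts by $\chi$. For $Y \in \mathcal{C}_{\chi}$, the kernel $Y[t]$ and the cokernel $Y/tY$ of $t$ have finite length, by Harish-Chandra's criterion. Define
$$\Sp(Y) = [Y/tY] - [Y[t]] \in KM_{fl}(G_{\RR}).$$

\begin{lemma}\label{lem:sp}
The class $\Sp(Y)$ depends only on the isomorphism class of the $(\fg,K)$-module $Y \otimes_A \CC(t)$ over $\CC(t)$.
\end{lemma}

\begin{proof}
By the snake lemma, $\Sp$ is additive on short exact sequences. It vanishes on modules killed by $t$. So it vanishes on all torsion modules in $\mathcal{C}_{\chi}$, each of which is killed by a power of $t$. It therefore suffices to compare torsion-free modules $Y$, $Y'$ which span the same module over $\CC(t)$. For large $n$ we have $Y \simeq t^nY \subseteq Y'$, and $Y'/t^nY$ is torsion. Hence $\Sp(Y)=\Sp(Y')$.
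\end{proof}

\section{Principal series}\label{sec:principal}

Suppose from now until Section \ref{sec:nonsplit} that $G_{\RR}$ is split. Let $H$ be a split maximal torus on which $\theta$ acts by inversion, and let $B=HN$ and $\overline{B}=H\overline{N}$ be opposite Borel subgroups. Then
$$\fg = \fk \oplus \fb, \qquad M := K \cap B = \{h \in H \mid h^2=1\}.$$
Let $\rho$ be half the sum of the roots in $\fn$. Weights are extended by zero on $\fn$ and $\overline{\fn}$, and characters of $H$ are extended trivially to $B$. For $\lambda \in X^*(H)$, write $\overline{\lambda}$ for its class modulo $2X^*(H)$, or equivalently for $\lambda|_M$.

For $\mu \in \fh^*$, the representation $I_{\RR}(\overline{\lambda},\mu)$ is obtained by normalized induction from the character of $H_{\RR}$ which is $\overline{\lambda}$ on $M$ and has differential $\mu$. In the compact picture,
$$I_{\RR}(\overline{\lambda},\mu) = \{u \in \CC[K] \mid u(km) = \lambda(m)^{-1}u(k) \text{ for } m \in M\}.$$
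Frobenius reciprocity says that if $Y$ is a $(\fg,K)$-module and $\ell$ is a linear form on $Y$ satisfying
\begin{equation}\label{eq:frobR}
\ell(my) = \lambda(m)\ell(y) \quad (m \in M), \qquad \ell(xy) = (\mu+\rho)(x)\ell(y) \quad (x \in \fb),
\end{equation}
then $y \mapsto (k \mapsto \ell(k^{-1}y))$ is a homomorphism $Y \to I_{\RR}(\overline{\lambda},\mu)$.

For $\nu \in \fh^*$, the representation $I_{\CC}(\lambda,\nu)$ is obtained by normalized induction from the character of $H$ which is $\lambda$ on the compact part and has differential $\nu$ on the vector part. Put
$$\mu = \tfrac{1}{2}(\lambda+\nu), \qquad \eta = \lambda - \mu - \rho.$$
We identify $\fg \otimes_{\RR} \CC$ with $\fg\times\fg$ by $x \mapsto (x,\sigma x)$, where $\sigma$ is the compact conjugation attached to $G_{\RR}$ and $\theta$.\footnote{In \cite{MB1} the right-hand weight is recorded with the opposite sign. This amounts to twisting the right factor by $\theta$, which fixes $K$ pointwise and so has no effect on $\cR$.} Then $\fb$ complexifies to $\fb \times \overline{\fb}$, and the inducing character, including its $\rho$-shift, has differential $(\mu+\rho,\eta)$. So
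$$I_{\CC}(\lambda,\nu) = \{u \in \CC[G] \mid u(gh) = \lambda(h)^{-1}u(g) \text{ for } h \in H\},$$
and Frobenius reciprocity applies in the same way to linear forms $\ell$ which satisfy
\begin{equation}\label{eq:frobC}
\ell(hy) = \lambda(h)\ell(y), \qquad \ell(x_Ly) = (\mu+\rho)(x)\ell(y), \qquad \ell(x'_Ry) = \eta(x')\ell(y)
\end{equation}
for $h \in H$, $x \in \fb$, and $x' \in \overline{\fb}$.

In both pictures, the Lie algebra acts by operators which are affine-linear in the continuous parameter. The same formulas therefore define principal series over $S$, for parameters in $S \otimes \fh^*$. Frobenius reciprocity holds for $S$-linear forms with values in $S$. The algebra $Z(\fg)$ acts on $I_{\RR}(\overline{\lambda},\mu)$, and $Z(\fg_L)$ acts on $I_{\CC}(\lambda,\nu)$, through the infinitesimal character $\chi_{\mu}: Z(\fg) \to S$. Indeed, this assertion is a polynomial identity in the parameter, and it holds over $\CC$.

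For the rest of this section we work over a field $F \supseteq \CC$. Call $(\lambda,\nu) \in X^*(H) \times (F \otimes \fh^*)$ \emph{generic} if
\begin{equation}\label{eq:generic}
\eta(h) \notin \ZZ \quad \text{for every nonzero cocharacter } h \in X_*(H) \subset \fh.
\end{equation}
Assume this, and let $V = U(\fg) \otimes_{U(\fb)} F_{\eta}$ be the Verma module, with highest weight vector $v_0$. Since $\eta$ is nonintegral on every coroot, $V$ is irreducible \cite[Theorem 7.6.24]{Dixmier}. Twisting the action of $\fb$ by $\mu+\rho$ moves the highest weight to $\lambda$. The twisted action integrates to a rational representation $\pi$ of $B$ on $V$, with
$$d\pi(x) = x + (\mu+\rho)(x) \quad (x \in \fb), \qquad \pi(b)\,x\,\pi(b)^{-1} = \Ad(b)x \quad (b \in B,\ x \in \fg).$$
Let $\cO = F[G]$, and regard $\cF = \cO \otimes_F V$ as the space of regular functions $G \to V$. It carries commuting actions of $B$ and $\fg$,
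$$(bf)(g) = \pi(b)f(gb), \qquad (x_Rf)(g) = (\Ad(g^{-1})x)f(g),$$
of which the second is $\cO$-linear. Let $G_{\Delta}$ act by left translation, with differential $x \mapsto x_{\Delta}$. Translation by $g$ conjugates $x_R$ to $(\Ad(g)x)_R$. So $x_L := x_{\Delta} - x_R$ is another action of $\fg$, commuting with the operators $x'_R$ and with $B$. Thus $\cF^B$ is a $(\fg\times\fg,G_{\Delta})$-module. For $f \in \cF^B$ and $x \in \fb$ we have $(x_{\Delta}f)(1) = d\pi(x)f(1)$, and therefore
\begin{equation}\label{eq:left}
(x_Lf)(1) = (\mu+\rho)(x)f(1).
\end{equation}

\begin{lemma}\label{lem:model}
For generic $(\lambda,\nu)$:
\begin{itemize}
\item[(i)] $\cF$ is injective as a rational $B$-module.
\item[(ii)] $\cF^B \simeq I_{\CC}(\lambda,\nu)$ as $(\fg\times\fg,G_{\Delta})$-modules.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\psi: V \to F$ take the coefficient of $v_0$ in the weight decomposition. It induces a $B$-map from $V$ to the algebraically induced module $\Ind_H^B \lambda \simeq F[N]$. This map is injective, since $V^N = Fv_0$ by irreducibility. Both sides have the same finite weight multiplicities, so it is an isomorphism. By the tensor identity \cite[I.3.6]{Jantzen}, $\cF \simeq \Ind_H^B(\cO \otimes \lambda)$. A module induced from a torus is injective, and (i) follows.

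By (\ref{eq:left}), the linear form $f \mapsto \psi(f(1))$ on $\cF^B$ satisfies (\ref{eq:frobC}). The corresponding homomorphism $\cF^B \to I_{\CC}(\lambda,\nu)$ is $f \mapsto \psi \circ f$. This is the isomorphism $\Ind_B^G\Ind_H^B \lambda \simeq \Ind_H^G \lambda$ of induction in stages, which proves (ii).
\end{proof}

\section{Case of split groups}\label{sec:split}

\begin{theorem}[Mason-Brown \cite{MB1}]\label{thm:main}
Suppose $G_{\RR}$ is split. Then for all $\lambda \in X^*(H)$ and $\nu \in \fh^*$,
$$\cR[I_{\CC}(\lambda,\nu)] = [I_{\RR}(\overline{\lambda},\tfrac{1}{2}(\lambda+\nu))] \quad \text{in } KM_{fl}(G_{\RR}).$$
\end{theorem}

We first treat generic parameters, keeping the notation $F$, $V$, $\cO$, $\cF$ of Section \ref{sec:principal}. Two lemmas are needed. The first computes the fibers of the Koszul complex of $\cF$.

\begin{lemma}\label{lem:verma}
Extend scalars to an algebraically closed field $\Bbbk \supseteq F$. Let $g \in G(\Bbbk)$ and put $\fk^g = \Ad(g^{-1})\fk$.
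\begin{itemize}
\item[(i)] If $\fg = \fk^g \oplus \fb$, then $V$ is a free $U(\fk^g)$-module with basis $v_0$. In particular, $H_{\bullet}(\fk^g,V)$ is $\Bbbk v_0$, in degree $0$.
\item[(ii)] Otherwise, $H_{\bullet}(\fk^g,V) = 0$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is the Poincar\'e--Birkhoff--Witt theorem. For (ii), let $\theta^g$ be the involution $x \mapsto g^{-1}\theta(gxg^{-1})g$ of $G$, whose fixed Lie algebra is $\fk^g$. Every Borel subgroup contains a maximal torus stable under a given involution \cite[Section 4]{Springer}. Replacing $g$ by $gb$, with $b \in B(\Bbbk)$, changes neither the hypothesis nor, thanks to $\pi(b)$, the homology. So we may assume that $\theta^g$ preserves $H$.

If $\theta^g$ were $-1$ on $\fh$, it would exchange $\fn$ and $\overline{\fn}$, and $\fk^g = \{x + \theta^gx \mid x \in \overline{\fn}\}$ would be a complement to $\fb$. Hence $\theta^g$ fixes a nonzero cocharacter $h \in X_*(H)$, which then lies in $\fk^g$. It acts diagonalizably on $\wedge(\fk^g) \otimes V$, with eigenvalues in $\eta(h)+\ZZ$. By (\ref{eq:generic}) this action is invertible, and by Cartan's formula it is null-homotopic. So the complex is exact.
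\end{proof}

The second lemma is standard (compare \cite[Lemma 2.12]{Neeman}). We include the proof because our modules are not finitely generated.

\begin{lemma}\label{lem:flat}
Let $C$ be a complex of flat modules over a commutative Noetherian ring $\cO$. If $C \otimes_{\cO} \kappa(\fp)$ is exact for the residue field $\kappa(\fp)$ of every prime $\fp$, then $C$ is exact.
\end{lemma}

\begin{proof}
If not, choose an ideal $I$ which is maximal such that $C/IC$ is not exact. For $a \notin I$, tensor $C$ with the exact sequence
$$0 \to \cO/(I:a) \xrightarrow{\ a\ } \cO/I \to \cO/(I,a) \to 0.$$
The third complex is exact, so the first map is a quasi-isomorphism. By maximality, $(I:a)=I$. Thus $I$ is prime, and every $a \notin I$ acts invertibly on $H_{\bullet}(C/IC)$. Since localization is exact, $H_{\bullet}(C/IC) = H_{\bullet}(C \otimes_{\cO} \kappa(I)) = 0$, a contradiction.
\end{proof}

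\begin{prop}\label{prop:generic}
Let $(\lambda,\nu)$ be generic over $F$ and let $X = I_{\CC}(\lambda,\nu)$. Then
$$L_0\cR(X) \simeq I_{\RR}(\overline{\lambda},\mu), \qquad L_i\cR(X) = 0 \quad (i>0).$$
\end{prop}

\begin{proof}
Identify $X$ with $\cF^B$ by Lemma \ref{lem:model}(ii). Let $s(g)$ be the determinant, in fixed bases, of the map $\fk \to \fg/\fb$ given by $\Ad(g^{-1})$. Then $s(g) \neq 0$ if and only if $\fg = \fk^g \oplus \fb$, that is, if and only if $KgB$ is open. Since $G$ is irreducible, the set $\{s \neq 0\}$ is the single double coset $KB \simeq (K \times B)/M$. Its ring of functions is $\cO[s^{-1}]$.

Since $V$ is free over $U(\fk)$ on $v_0$, there is a unique linear form $\phi$ on $V$ with $\phi(\fk V)=0$ and $\phi(v_0)=1$. By uniqueness, $\phi \circ \pi(m) = \lambda(m)\phi$ for $m \in M$. So we may define an $\cO$-linear map
$$\epsilon: \cF \to \cO[s^{-1}], \qquad \epsilon(f)(kb) = \lambda(b)^{-1}\phi\big(\pi(b)f(kb)\big).$$
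It takes the constant function $v_0$ to $1$. It kills $\fk_R\cF$, because
$$\pi(b)\,(x_Rf)(kb) = (\Ad(k^{-1})x)\,\pi(b)f(kb) \in \fk V \qquad (x \in \fk).$$
It is also $B$-equivariant, if $B$ acts on $\cO[s^{-1}]$ by $(bu)(g) = \lambda(b)u(gb)$. Thus the augmented Koszul complex
\begin{equation}\label{eq:complex}
0 \to \wedge^d(\fk_R) \otimes \cF \to \cdots \to \fk_R \otimes \cF \to \cF \xrightarrow{\ \epsilon\ } \cO[s^{-1}] \to 0
\end{equation}
is both a complex of flat $\cO$-modules and a complex of rational $B$-modules. Here $B$ acts trivially on $\wedge(\fk_R)$.

We claim that (\ref{eq:complex}) is exact. Let $\fp$ be a prime of $\cO$, let $\Bbbk$ be an algebraic closure of $\kappa(\fp)$, and let $g \in G(\Bbbk)$ be the point given by $\cO \to \Bbbk$. Tensoring (\ref{eq:complex}) with $\Bbbk$ gives the Koszul complex of the $\fk^g$-module $V \otimes_F \Bbbk$. It is augmented by a map to $\Bbbk$ with $v_0 \mapsto 1$ if $s(g) \neq 0$, and by the map to $0$ if $s(g)=0$. In both cases the result is exact, by Lemma \ref{lem:verma}. The claim now follows from Lemma \ref{lem:flat}.

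By Lemma \ref{lem:model}(i), the terms $\wedge^i(\fk_R) \otimes \cF$ are injective $B$-modules. So (\ref{eq:complex}) splits over $B$, one step at a time from the left, and it remains exact on taking $B$-invariants. This says that $L_i\cR(X)=0$ for $i>0$, and that $\epsilon$ induces a bijection $X/\fk_RX \to \cO[s^{-1}]^B$. Restriction to $K$ identifies the target with the space of $I_{\RR}(\overline{\lambda},\mu)$, and the bijection becomes
$$f \mapsto \big(k \mapsto \ell(k^{-1}f)\big), \qquad \text{where } \ell(f) = \phi(f(1)).$$
The linear form $\ell$ on $X/\fk_RX$ satisfies (\ref{eq:frobR}), by (\ref{eq:left}) and the identity $\phi \circ \pi(m) = \lambda(m)\phi$. So the bijection is an isomorphism of $(\fg,K)$-modules.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $\xi \in \fh^*$ which is nonzero on every nonzero cocharacter. Consider the principal series over $A$
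$$X = I_{\CC}(\lambda,\nu+2t\xi), \qquad J = I_{\RR}(\overline{\lambda},\mu+t\xi).$$
Their isotypic components, for $G_{\Delta}$ and $K$ respectively, are free of finite rank over $A$. Their reductions modulo $t$ are $I_{\CC}(\lambda,\nu)$ and $I_{\RR}(\overline{\lambda},\mu)$. These have finite length, so each is generated by finitely many isotypic components. By Nakayama's lemma, applied to each isotypic component, the corresponding components generate $X$ and $J$. Thus $X$ and $J$ are finitely generated. By Lemma \ref{lem:finite}, the modules $Y_i = L_i\cR(X)$ lie, together with $J$, in $\mathcal{C}_{\chi}$ for $\chi = \chi_{\mu+t\xi}$.

The parameter $(\lambda,\nu+2t\xi)$ is generic over $\CC(t)$, and homology commutes with localization. So Proposition \ref{prop:generic} and Lemma \ref{lem:sp} give
$$\Sp(Y_0) = \Sp(J) = [I_{\RR}(\overline{\lambda},\mu)], \qquad \Sp(Y_i) = 0 \quad (i>0).$$
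On the other hand, the exact sequence $0 \to X \xrightarrow{t} X \to I_{\CC}(\lambda,\nu) \to 0$ gives exact sequences
$$0 \to Y_i/tY_i \to L_i\cR(I_{\CC}(\lambda,\nu)) \to Y_{i-1}[t] \to 0.$$
Taking the alternating sum,
\begin{equation}\label{eq:euler}
\cR[I_{\CC}(\lambda,\nu)] = \sum_i (-1)^i \Sp(Y_i).
\end{equation}
The right-hand side is $[I_{\RR}(\overline{\lambda},\mu)]$, and $\mu = \frac{1}{2}(\lambda+\nu)$.
\end{proof}

\section{Case of non-split groups}\label{sec:nonsplit}

Nothing in this section is needed for Theorem \ref{thm:main}. By \emph{non-split} we mean that the real rank of $G_{\RR}$ is less than the rank of $G$. This includes groups with a compact central torus of positive dimension.

\begin{prop}
If $G_{\RR}$ is non-split, then $\cR: KM_{fl}(G) \to KM_{fl}(G_{\RR})$ is zero.
\end{prop}

\begin{proof}
Let $H$ be any $\sigma$-stable maximal torus and $B$ a Borel subgroup containing it. The proofs of Lemmas \ref{lem:model} and \ref{lem:verma} and of (\ref{eq:euler}) make no use of splitness. In terms of a minimal parabolic subalgebra $\mathfrak{m} \oplus \mathfrak{a} \oplus \mathfrak{u}$ for $G_{\RR}$, the Iwasawa decomposition gives
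$$\dim\fg - 2\dim\fk = \dim\mathfrak{a} - \dim\mathfrak{m} < \dim\fh.$$
So $\dim\fk > \dim\fg/\fb$, and case (i) of Lemma \ref{lem:verma} never occurs. By Lemma \ref{lem:flat}, the complex $\wedge(\fk_R) \otimes \cF$ is exact for generic parameters, with no augmentation. As before, its complex of $B$-invariants is also exact. Thus all the $Y_i$ are torsion, and (\ref{eq:euler}) gives $\cR[I_{\CC}(\lambda,\nu)]=0$. The classes of principal series span $KM_{fl}(G)$ (see \cite{Duflo}), so $\cR=0$.
\end{proof}

\end{document}
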